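\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\X{{\mathbf X}}
\def\Y{{\mathbf Y}_T}
\def\N{{\mathcal N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}

\title[Monge solutions beyond the Lipschitz class]{Monge solutions of time-dependent Hamilton-Jacobi equations in metric spaces beyond the Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wiranata proved well-posedness of Lipschitz Monge solutions for two classes of time-dependent Hamilton-Jacobi equations in complete length spaces. We extend their notion to semicontinuous functions and prove existence and uniqueness for continuous convex coercive Hamiltonians of any growth and for all continuous initial data bounded below. No modulus of continuity in space is assumed. The one remaining regularity condition concerns the time variable, and the Osgood requirement in it is sharp. We also find the threshold for Lipschitz regularity: for power-type Hamiltonians, a concave modulus $\omega$ in time guarantees Lipschitz solutions if and only if $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$. Finally, we show that semicontinuous Monge sub- and supersolutions are exactly the slope-based viscosity sub- and supersolutions.
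\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Throughout the paper, $(\X,d)$ is a complete length space, $T>0$ and $\Y=\X\times(0,T)$. We write $z=(x,t)$ and use the metric $\bar d((x,t),(y,s))=\max\{d(x,y),|t-s|\}$. We study the equation
\begin{equation}\label{eq}
\partial_tu+H(x,t,|\nabla u|)=0\quad\text{in }\Y
\end{equation}
with initial value $u_0$, where $H$ is continuous, and convex and nondecreasing in its last variable. Its Lagrangian is
\[
L(z,q)=\sup_{p\ge0}\{pq-H(z,p)\}\in(-\infty,\infty],\qquad z\in\Y,\ q\ge0.
\]

Three notions of solutions are in use in metric spaces. Curve-based viscosity solutions were introduced in \cite{GHN,Na}, and slope-based viscosity solutions in \cite{AF,GaS}. Monge solutions are defined by a pointwise condition on the unknown itself. They go back to \cite{NeSu} and were developed for stationary equations in length spaces in \cite{LShZ,LW2}.

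Liu and Wiranata \cite{LW} introduced Monge solutions of \eqref{eq}. They work in the class $S(\Y)$ of locally Lipschitz functions $u$ such that $u+kt$ is nondecreasing in $t$ for some $k\geq 0$, and their definition amounts to the requirement that
\begin{equation}\label{DL}
|D_L^-u|(z):=\limsup_{y\to x,\ s\to t-}\left\{\frac{u(x,t)-u(y,s)}{t-s}-L\Big(z,\frac{d(x,y)}{t-s}\Big)\right\}
\end{equation}
vanish everywhere. For bounded Lipschitz $u_0$ they obtain a unique bounded Lipschitz Monge solution in two cases. In \cite[Theorem 1.1]{LW}, $H=p-f(x,t)$ with $f$ bounded, continuous, and Lipschitz in one of its two variables. In \cite[Theorem 1.2]{LW}, the following conditions are imposed.
\begin{enumerate}
\item[(H1)] $H(z,\cdot)$ is convex and nondecreasing, and $H(z,p)/p\to\infty$ as $p\to\infty$, uniformly in $z$.
\item[(H2)] $L(z,q)\ge m(q)$ for a convex superlinear function $m$.
\item[(H3)] $L(\cdot,0)$ is bounded above.
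\item[(H4)] $L$ is locally uniformly continuous, and $|L(z,q)-L(z',q)|\le\omega_L(\bar d(z,z'))(1+|m(q)|)$ for a modulus $\omega_L$.
\item[(H5)] $|L(x,t,q)-L(x,s,q)|\le C|t-s|$.
\end{enumerate}
They leave aside general Hamiltonians of linear growth, and they ask whether the three notions agree locally. Wiranata \cite{W} recently proved the local equivalence for bounded functions in $S(\Y)$ on complete geodesic spaces. His Hamiltonians have the form $H(x,p)-f(x,t)$, with $H$ either linear or superlinear in $p$, and are subject to uniform continuity assumptions on bounded sets.

These results are confined to locally Lipschitz functions. Our aims are to remove this restriction together with the assumptions it causes, and to determine how far the Lipschitz theory itself extends.

\subsection{Monge solutions without Lipschitz continuity}
We split \eqref{DL} according to the speed $d(x,y)/(t-s)$. For $u:\Y\to\R$ and $q\ge0$, set
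\begin{equation}\label{Dq}
D_qu(z)=\limsup_{\delta\to0+}\ \sup_{d(x,y)\le q\delta}\frac{u(x,t)-u(y,t-\delta)}{\delta},
\qquad
|D^-u|(z)=\limsup_{z'\to z}\frac{(u(z)-u(z'))_+}{\bar d(z,z')}.
\end{equation}
The second quantity is the space-time subslope of \cite{LW}. For smooth $u$ in Euclidean space, $D_qu=\partial_tu+q|\nabla u|$, and \eqref{eq} reads $\max_q\{D_qu-L(z,q)\}=0$. We ask a subsolution to satisfy $D_qu\le L(z,q)$ for all speeds below the largest possible one. We ask a supersolution to satisfy the opposite inequality for some speed, but only at points where $|D^-u|$ is finite. The precise statement is Definition~\ref{def monge}. It involves no test functions or curves, and on $S(\Y)$ it agrees with the definitions in \cite{LW} (Proposition~\ref{prop consistent}).

\subsection{Main results}
A \emph{modulus} is a continuous nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\sigma(r)=\infty$. Our assumptions are as follows.
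\begin{enumerate}
\item[(A1)] $H\in C(\Y\times[0,\infty))$, and $H(z,\cdot)$ is convex and nondecreasing.
\item[(A2)] $H(\cdot,p)$ is bounded for each $p$, and $\inf_{\Y}H(\cdot,p)\to\infty$ as $p\to\infty$.
\item[(A3)] There is an Osgood modulus $\sigma$ for which every point of $\Y$ is regular. Here $z_0\in\X\times[0,T)$ is called \emph{regular} if for every $\vep>0$ the inequality
\begin{equation}\label{A3}
L\Big(x,s,\frac{q}{1+\sigma(|t-s|)}\Big)\le L(x,t,q)+\vep\big(1+|L(x,t,q)|\big)\quad\text{for all }q\ge0
\end{equation}
holds for all $(x,t),(x,s)\in\Y$ in some neighborhood of $z_0$.
\end{enumerate}
We say that (A3) holds \emph{uniformly} if for every $\vep>0$ there is $\delta>0$ such that \eqref{A3} holds whenever $|t-s|<\delta$.

The two sides of \eqref{A3} involve the same point $x$, so (A3) is automatic when $H$ does not depend on $t$. Conditions (H1)--(H3) imply (A1) and (A2). In their presence, \emph{either one} of (H4) and (H5) implies that (A3) holds uniformly, since $L$ is nondecreasing in $q$ and $|m|\le L+2|\inf_{[0,\infty)} m|$. Conditions (A1)--(A3) also hold for
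\begin{equation}\label{power}
H(x,t,p)=a(x,t)p^\alpha-f(x,t),\qquad a,f\in C(\Y)\text{ bounded},\quad\inf a>0,
\end{equation}
with no further assumption if $\alpha>1$. For $\alpha=1$ they hold if $a$ has an Osgood modulus in $t$.

Let $w^*$ and $w_*$ denote the upper and lower semicontinuous envelopes of a function $w$ in $\Y$. The value function is
\begin{equation}\label{value}
V(x,t)=\inf\Big\{u_0(\gamma(0))+\int_0^tL(\gamma(s),s,|\gamma'|(s))\,ds:\ \gamma\in AC([0,t],\X),\ \gamma(t)=x\Big\}.
\end{equation}

\begin{thm}[Well-posedness for convex coercive Hamiltonians]\label{thm main}
Assume (A1)--(A3). Let $u_0\in C(\X)$ be bounded below. Then \eqref{eq} has exactly one Monge solution $u$ that is bounded below and satisfies
\begin{equation}\label{initial}
\lim_{z\to(x,0)}u(z)=u_0(x)\quad\text{for all }x\in\X,
\end{equation}
namely $u=V_*$. Moreover, the following hold.
\begin{enumerate}
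\item[(i)] If all points of $\X\times\{0\}$ are regular, the same is true for every lower semicontinuous $u_0:\X\to\R$ bounded below, with \eqref{initial} replaced by
\begin{equation}\label{initial-lsc}
\limsup_{t\to0+}u^*(x,t)\le u_0(x)\le\liminf_{z\to(x,0)}u(z)\quad\text{for all }x\in\X.
\end{equation}
\item[(ii)] If (A3) holds uniformly and $u_0$ is bounded and uniformly continuous, then $V$ is bounded and uniformly continuous in $\X\times[0,T)$. In particular, $u=V$ and $u(\cdot,t)\to u_0$ uniformly as $t\to0+$.
\end{enumerate}
\end{thm}

This covers both well-posedness theorems of \cite{LW} as well as the case of general linear growth, and uniqueness holds in a much larger class. For the eikonal equation, neither $f$ nor $u_0$ needs a modulus of continuity. In the superlinear case, one may delete either (H4) or (H5), together with the Lipschitz continuity of $u_0$. If only (H4) is deleted, the solution is still Lipschitz (Remark~\ref{rmk final}).

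The existence proof does not use (A3). For uniqueness, (A3) cannot be dropped, and the Osgood condition in it cannot be weakened.

\begin{thm}[Sharpness of the Osgood condition]\label{thm osgood}
Let $\X=\R$ and let $\sigma$ be a concave modulus with $\int_0^1dr/\sigma(r)<\infty$. There is a Hamiltonian satisfying (A1), (A2), and \eqref{A3} with $\vep=0$ for all $x,t,s$, such that \eqref{eq} has two distinct bounded uniformly continuous Monge solutions with initial value $\tanh x$.
\end{thm}

The example has linear growth; we make no optimality claim for (A3) within the superlinear class. Our next result determines which moduli in time keep the solution Lipschitz. It shows that leaving $S(\Y)$ is unavoidable.

\begin{thm}[Thresholds for Lipschitz regularity]\label{thm lip}
Let $\alpha>1$ and let $\omega$ be a concave modulus.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{dini}
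\int_0^1\frac{\sqrt{\omega(r)}}{r}\,dr<\infty.
\end{equation}
Let $H$ be as in \eqref{power}, with $|a(x,t)-a(x,s)|+|f(x,t)-f(x,s)|\le\omega(|t-s|)$. Then for every bounded Lipschitz $u_0$ the Monge solution is Lipschitz in $\X\times[0,T)$.
\item[(ii)] Suppose that \eqref{dini} fails, and let $F(p)=p^\alpha$. There is a compactly supported function $f$ in $\R\times(0,T)$ with $|f(z)-f(z')|\le\omega(\bar d(z,z'))$ such that the Monge solution of $\partial_tu+F(|\nabla u|)=f$ with $u_0=0$ is not locally Lipschitz.
\item[(iii)] Let $F$ be the piecewise linear interpolant of $p^2$ at the integers. Then the conclusion of (ii) holds whenever $\omega(r)/r\to\infty$ as $r\to0+$.
\end{enumerate}
\end{thm}

For instance, the modulus $|\log r|^{-\theta}$ suffices for power-type Hamiltonians exactly when $\theta>2$. The Hamiltonians in (ii) and (iii) satisfy (H1)--(H4), and by uniqueness these problems have no bounded Monge solution in the sense of \cite{LW}. Thus, in \cite[Theorem 1.2]{LW} as stated, (H4) is superfluous, while the linear modulus in (H5) cannot be replaced by any concave modulus of larger order.

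\begin{thm}[Equivalence of solutions]\label{thm equiv}
Assume (A1).
\begin{enumerate}
\item[(i)] A locally bounded upper (resp., lower) semicontinuous function is a Monge subsolution (resp., supersolution) of \eqref{eq} if and only if it is a slope-based subsolution (resp., supersolution).
\item[(ii)] If (A2) and (A3) also hold, then Monge, slope-based and curve-based solutions coincide among continuous functions in $\Y$ that are bounded below.
\end{enumerate}
\end{thm}

No initial value is prescribed here. Part (i) extends the equivalence of Monge and slope-based solutions in \cite{W} to semicontinuous functions, to length spaces, and to all Hamiltonians satisfying (A1).

Several of our tools have Euclidean predecessors. Characterizations of viscosity solutions by directional derivatives appear in \cite{LiS,Su}, and semicontinuous solutions in \cite{Is,BJ}. It is known that for coercive Hamiltonians regularity in time can replace regularity in space; see \cite{BC}. Time reparametrization is a standard way to prove Lipschitz regularity of minimizers and to exclude the Lavrentiev gap \cite{AS,DF,Ma}. Theorem~\ref{thm osgood} adapts the nonuniqueness example for linear transport in \cite{CL} to a moving frame. Conditions like \eqref{dini}, and the Campanato-type iteration behind them, are familiar from the theory of almost minimizers \cite{DGG}. Cannarsa and Cardaliaguet \cite{CC} showed that there is no Lipschitz estimate independent of the regularity of $H$, and Gratwick and Preiss \cite{GP} constructed singular minimizers for a continuous Lagrangian.

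Section~\ref{sec prelim} collects preliminaries. Theorems~\ref{thm main} and~\ref{thm osgood} are proved in Section~\ref{sec wp}, Theorem~\ref{thm lip} in Section~\ref{sec lip}, and Theorem~\ref{thm equiv} in Section~\ref{sec equiv}.

\section{Preliminaries}\label{sec prelim}

\subsection{The Lagrangian}
Assume (A1) and put
\[
\bar q(z)=\lim_{p\to\infty}\frac{H(z,p)}p\in[0,\infty],\qquad I(z)=\{0\}\cup(0,\bar q(z)).
\]
The function $L(z,\cdot)$ is convex, nondecreasing, lower semicontinuous and superlinear. In particular, it is left continuous. It is finite and continuous on $I(z)$, and infinite for $q>\bar q(z)$. By convex duality and monotonicity,
\begin{equation}\label{dual}
H(z,p)=\sup_{q\ge0}\{pq-L(z,q)\}=\sup_{q\in I(z)}\{pq-L(z,q)\}.
\end{equation}

\begin{lem}\label{lem L}
If $q\in I(z)$, then $q\in I(z')$ for all $z'$ near $z$, and $L(\cdot,q)$ is continuous near $z$.
\end{lem}
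\begin{proof}
For $q=0$ we have $L(\cdot,0)=-H(\cdot,0)$. For $q>0$, choose $P$ with $H(z,P)-H(z,0)>qP$. This inequality persists for $z'$ near $z$. Convexity then gives $\bar q(z')>q$ and $L(z',q)=\max_{0\le p\le P}\{pq-H(z',p)\}$.
\end{proof}

Suppose that (A2) holds as well. Replacing $(H,u)$ by $(H-k,u+kt)$ adds $k$ to both $L$ and $D_qu$ and affects none of our statements. Taking $k=1+\sup H(\cdot,1)$, we may assume the first inequality in
\begin{equation}\label{normal}
L(z,q)\ge1+q,\qquad L(z,2c_0)\le C_0\qquad\text{for all }z\in\Y,\ q\ge0.
\end{equation}
For the second, choose $p_1\ge1$ with $\inf H(\cdot,p_1)\ge1+\sup H(\cdot,0)$ and set $c_0=1/(2p_1)$. By convexity, $H(z,p)\ge H(z,0)+2c_0p-1$ for all $p$, which gives the bound for some $C_0$. In particular, $c_0<\bar q(z)$. Under \eqref{normal}, the right hand side of \eqref{A3} may be replaced by $(1+\vep)L(x,t,q)$.

\subsection{Curve-based and slope-based solutions}
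For an absolutely continuous curve $\gamma$, write
\[
J_s^t(\gamma)=\int_s^tL(\gamma(r),r,|\gamma'|(r))\,dr.
\]
Call a class $\Gamma$ of absolutely continuous curves, defined on compact subintervals of $[0,T)$, \emph{admissible} if it is closed under restriction and concatenation and contains every curve whose speed is a constant belonging to $I(\gamma(r),r)$ for all $r>0$ in its domain. The class of all absolutely continuous curves is admissible. By Lemma~\ref{lem L}, so is the class $\mathcal A$ of \cite{Na,LW}, which consists of the curves of piecewise constant speed along which $L$ is piecewise continuous. Following \cite[Section 2.1]{LW}, we call $w\in C(\Y)$ a \emph{curve-based solution} if the dynamic programming principle
\begin{equation}\label{dpp}
w(x,t)=\inf\{w(\gamma(s),s)+J_s^t(\gamma):\ \gamma\in\Gamma,\ \gamma(t)=x\},\qquad 0<s<t<T,
\end{equation}
holds with $\Gamma=\mathcal A$. Our results hold for every admissible class.

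We next recall the definition from \cite{GaS}. Let $|\nabla\psi|$ and $|\nabla^-\psi|$ be the slope and subslope in space, that is, the upper limits as $y\to x$ of $|\psi(x,t)-\psi(y,t)|/d(x,y)$ and $(\psi(x,t)-\psi(y,t))_+/d(x,y)$. We write $\psi=\psi_1+\psi_2\in\underline{\mathcal C}$ if $\psi_1,\psi_2$ are locally Lipschitz with continuous time derivatives and $|\nabla\psi_1|=|\nabla^-\psi_1|$ is continuous. A locally bounded upper semicontinuous $u$ is a \emph{slope-based subsolution} if
\[
\partial_t\psi+H\big(z,(|\nabla\psi_1|-|\nabla\psi_2|^*)_+\big)\le0
\]
at every local maximum point $z$ of $u-\psi$ with $\psi\in\underline{\mathcal C}$. A locally bounded lower semicontinuous $u$ is a \emph{slope-based supersolution} if
\[
\partial_t\psi+H\big(z,|\nabla\psi_1|+|\nabla\psi_2|^*\big)\ge0
\]
at every local minimum point $z$ of $u-\psi$ with $-\psi\in\underline{\mathcal C}$. A continuous function with both properties is a \emph{slope-based solution}. By a cutoff in time, a test function need only be defined for times near that of $z$.

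\section{The initial value problem}\label{sec wp}

\subsection{Definition of Monge solutions}

\begin{defi}\label{def monge}
Assume (A1), and recall \eqref{Dq}.
\begin{enumerate}
\item[(i)] An upper semicontinuous $u:\Y\to\R$ is a \emph{Monge subsolution} of \eqref{eq} if $D_qu(z)\le L(z,q)$ for all $z\in\Y$ and $q\in I(z)$.
\item[(ii)] A lower semicontinuous $u:\Y\to\R$ is a \emph{Monge supersolution} if for every $z\in\Y$ with $|D^-u|(z)<\infty$ there is $q\ge0$ such that $D_{q'}u(z)\ge L(z,q)$ for all $q'>q$.
\item[(iii)] A locally bounded Monge supersolution $u$ is a \emph{Monge solution} if $u^*$ is a Monge subsolution.
\end{enumerate}
\end{defi}

In (ii), $L(z,q)$ is necessarily finite, because $D_{q'}u\le\max\{1,q'\}|D^-u|$.

\begin{prop}[Consistency]\label{prop consistent}
Assume (A1) and let $u$ be locally Lipschitz. Then $u$ is a Monge subsolution (resp., supersolution) if and only if $|D_L^-u|\le0$ (resp., $\ge0$) in $\Y$.
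\end{prop}
\begin{proof}
Let $q<q'$. Since $\X$ is a length space, any $y$ with $d(x,y)\le q'\delta$ lies within $(q'-q)\delta+\delta^2$ of a point $y'$ with $d(x,y')\le q\delta$. Hence $q\mapsto D_qu(z)$ is Lipschitz. In view of the left continuity of $L(z,\cdot)$, it suffices to prove
\[
|D_L^-u|(z)=\max_{q\ge0}\{D_qu(z)-L(z,q)\}.
\]
The left hand side dominates each term on the right, since $L(z,\cdot)$ is nondecreasing. Conversely, let $(y_j,s_j)$ realize the upper limit in \eqref{DL}. The speeds $d(x,y_j)/(t-s_j)$ are bounded, as $u$ is locally Lipschitz and $L(z,\cdot)$ is superlinear. If $q$ is one of their limit points, lower semicontinuity gives $|D_L^-u|(z)\le D_{q'}u(z)-L(z,q)$ for every $q'>q$. Now let $q'\to q$.
\end{proof}

For $H=p-f$ the maximum above equals $D_1u-f$. Thus, on $S(\Y)$, Definition~\ref{def monge} agrees with both \cite[Definition 3.1]{LW} and \cite[Definition 4.1]{LW}.

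In Sections~\ref{sec comp} and~\ref{sec exist} we assume (A1), (A2) and the normalization \eqref{normal}.

\subsection{Comparison principle}\label{sec comp}

\begin{lem}\label{lem wait}
If $u$ is a Monge subsolution, then $u(x,t)\le u(x,s)+C_0(t-s)$ for $0<s\le t<T$.
\end{lem}
\begin{proof}
For $C>C_0$, the upper semicontinuous function $r\mapsto u(x,r)-Cr$ attains its maximum over $[s,t]$. Its upper left derivative is $D_0u-C<0$, so the maximum is attained at $s$.
\end{proof}

\begin{lem}[Descent step]\label{lem step}
Let $v$ be a Monge supersolution, $z=(x,t)\in\Y$ and $\eta\in(0,1)$. There are $q\in I(z)$, points $z_j=(x_j,t_j)\to z$ and positive numbers $\tau_j\to0$ such that $\Delta_j=v(z)-v(z_j)$ satisfies
\begin{equation}\label{step}
d(x,x_j)\le q\tau_j,\qquad\tau_jL(z,q)\le(1+\eta)\Delta_j,\qquad0\le\tau_j-(t-t_j)\le\eta\Delta_j.
\end{equation}
In particular, $\Delta_j>0$, $\tau_j\le2\Delta_j$ and $\bar d(z,z_j)\le3\Delta_j$.
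\end{lem}
\begin{proof}
It is enough to obtain \eqref{step} for large $j$. If $|D^-v|(z)=\infty$, choose $z_j\to z$ with $\Delta_j/\bar d(z,z_j)\to\infty$, and take $q=c_0$ and $\tau_j=\bar d(z,z_j)/c_0$.

Otherwise, Definition~\ref{def monge} provides $q_0$ with $L(z,q_0)<\infty$ and points $z_j=(x_j,t-\delta_j)$, $\delta_j\to0+$, such that
\[
d(x,x_j)\le(q_0+1/j)\delta_j,\qquad\Delta_j\ge(L(z,q_0)-1/j)\delta_j.
\]
Put $\lambda=1+\eta/2$ and $\tau_j=\lambda\delta_j$. If $q_0>0$, take any $q\in(q_0/\lambda,q_0)$. If $q_0=0$, take $q\in(0,c_0)$ with $\lambda L(z,q)<(1+\eta)L(z,0)$. Since $L\ge1$, \eqref{step} follows in both cases. The last assertion follows from \eqref{step} and $L(z,q)\ge1+q$.
\end{proof}

\begin{thm}[Comparison principle]\label{thm comp}
Assume (A1)--(A3). Let $u$ be a Monge subsolution, let $v$ be a Monge supersolution bounded below, and put $v_0(x)=\liminf_{z\to(x,0)}v(z)$. Assume that for each $x\in\X$,
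\[
\limsup_{t\to0+}u(x,t)\le v_0(x)\ \text{ if $(x,0)$ is regular},\qquad
\limsup_{z\to(x,0)}u(z)\le v_0(x)\ \text{ otherwise}.
\]
Then $u_*\le v$ in $\Y$.
\end{thm}

We descend along $v$ by Lemma~\ref{lem step} and follow the same points with $u$, evaluated at a slightly later time. Each step uses up part of the delay. The Osgood condition ensures that the delay is not exhausted before the initial time is reached.

\begin{proof}
Adding a constant to both functions, we may assume $v\ge0$. Fix $z_0=(x_0,t_0)\in\Y$ and $\vep\in(0,1)$. Set
\begin{equation}\label{G}
G(h)=\int_h^1\frac{dr}{\sigma(r)},\qquad\Lambda=(1+\vep)^4+3C_0\vep.
\end{equation}
Choose $r_\vep\in(0,1]$ with $\sigma(r_\vep)\le\vep$. For $z=(x,t)\in\X\times[0,T)$, let $R(z)$ be the supremum of those $r\in[0,\min\{r_\vep,T-t\}]$ for which \eqref{A3}, with right hand side $(1+\vep)L$, holds in $B_r(z)\cap\Y$. The function $R$ is $1$-Lipschitz, and it is positive at regular points. Put $\rho=\vep R$.

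A \emph{state} is a pair $(z,h)$ with $z=(x,t)\in\Y$ and $0<h\le\rho(z)$. Every state satisfies $h\le\vep$, $\sigma(h)\le\vep$, $t+h<T$ and
\begin{equation}\label{shift}
L\Big(x,t+h,\frac q{1+\sigma(h)}\Big)\le(1+\vep)L(z,q)\quad\text{for all }q\ge0.
\end{equation}
Let $U(z,h)=u(x,t+h)$. For two states, write $(z',h')\prec(z,h)$ if $\Delta:=v(z)-v(z')>0$ and
\[
\bar d(z,z')\le3\Delta,\quad h'\le h,\quad t'+h'\le t+h,\quad U(z,h)-U(z',h')\le\Lambda\Delta.
\]
This relation is transitive.

\smallskip
\emph{Step 1. Every state $(z,h)$ has a successor $(z',h')\prec(z,h)$ such that}
\begin{equation}\label{alt}
h'=\rho(z')\qquad\text{or}\qquad G(h')+6v(z')\le G(h)+6v(z).
\end{equation}
Apply Lemma~\ref{lem step} with $\eta=\sigma(h)$, and put
\[
q'=\frac q{1+\eta},\qquad\tau_j'=(1+\eta)\tau_j,\qquad h_j=t+h-\tau_j'-t_j.
\]
Using \eqref{shift} with a speed in $(q,\bar q(z))$, we see that $q'<\bar q(x,t+h)$. Also $d(x,x_j)\le q'\tau_j'$. The subsolution property at $(x,t+h)$, \eqref{shift} and \eqref{step} give, for large $j$,
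\begin{equation}\label{drop}
u(x,t+h)-u(x_j,t_j+h_j)\le(1+\vep)\tau_j'L(x,t+h,q')\le(1+\vep)^4\Delta_j.
\end{equation}
Furthermore, $h_j\to h$ and
\[
0\le h-h_j=\tau_j-(t-t_j)+\eta\tau_j\le3\sigma(h)\Delta_j.
\]
Fix $j$ so large that, in addition, $h_j>0$ and $\sigma(h_j)\ge\sigma(h)/2$. Then $G(h_j)-G(h)\le6\Delta_j$. Hence $z'=z_j$ and $h'=\min\{h_j,\rho(z_j)\}$ form a state satisfying \eqref{alt}. Since $h_j\le\rho(z)$ and $\rho$ is $\vep$-Lipschitz, we have $h_j-h'\le3\vep\Delta_j$. Lemma~\ref{lem wait} and \eqref{drop} now yield $U(z,h)-U(z',h')\le\Lambda\Delta_j$, so that $(z',h')\prec(z,h)$.

\smallskip
\emph{Step 2. Iteration.}
Starting from $(z_0,h_0)$ with $h_0=\rho(z_0)$, we define a $\prec$-decreasing family of states $(z_\mu,h_\mu)$ by recursion over the countable ordinals. At successor ordinals we use Step 1.

Let $\nu$ be a countable limit ordinal such that the states with $\mu<\nu$ have been defined. The numbers $v(z_\mu)$ decrease and are nonnegative, so $(z_\mu)_{\mu<\nu}$ is Cauchy. Let $z_\nu=(x_\nu,t_\nu)\in\X\times[0,t_0+h_0]$ be its limit, and let $h_\nu=\lim h_\mu\in[0,\rho(z_\nu)]$. We claim that
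\begin{equation}\label{positive}
\rho(z_\nu)>0\quad\Longrightarrow\quad h_\nu>0.
\end{equation}
If this fails, there is $\mu_0<\nu$ such that $h_\mu<\rho(z_\mu)$ for $\mu_0\le\mu<\nu$. By \eqref{alt}, the lower semicontinuity of $v$ and transfinite induction,
\[
G(h_\mu)+6v(z_\mu)\le G(h_{\mu_0})+6v(z_{\mu_0})\quad\text{for }\mu_0\le\mu<\nu.
\]
This is impossible, since $h_\mu\to0$, $G(0+)=\infty$ and $v\ge0$.

If $t_\nu>0$, then $(z_\nu,h_\nu)$ is a state by (A3) and \eqref{positive}. The semicontinuity of $u$ and $v$ shows that $(z_\nu,h_\nu)\prec(z_\mu,h_\mu)$ for all $\mu<\nu$, and the recursion continues. A strictly decreasing family of real numbers cannot be indexed by all countable ordinals. Therefore we reach a limit ordinal $\nu$ with $t_\nu=0$.

\smallskip
\emph{Step 3. Conclusion.}
For this $\nu$, let $v_\infty=\lim_{\mu\to\nu}v(z_\mu)$ and $U_\infty=\limsup_{\mu\to\nu}U(z_\mu,h_\mu)$. Then $v_\infty\ge v_0(x_\nu)\ge0$, and
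\[
U(z_0,h_0)-\Lambda v(z_0)\le U_\infty-\Lambda v_\infty\le U_\infty-v_0(x_\nu).
\]
If $h_\nu>0$, upper semicontinuity and Lemma~\ref{lem wait} give $U_\infty\le u(x_\nu,h_\nu)\le v_0(x_\nu)+C_0\vep$. If $h_\nu=0$, then $(x_\nu,0)$ is not regular by \eqref{positive}, and $U_\infty\le v_0(x_\nu)$ by assumption. In both cases,
\[
u(x_0,t_0+h_0)\le\Lambda v(z_0)+C_0\vep,\qquad0<h_0\le\vep.
\]
Letting $\vep\to0$, we obtain $u_*(z_0)\le v(z_0)$.
\end{proof}

\subsection{Existence of Monge solutions}\label{sec exist}

\begin{prop}[Monge solution property]\label{prop dpp}
Let $w:\Y\to\R$ be locally bounded and satisfy \eqref{dpp} for an admissible class $\Gamma$. Then $w^*$ is a Monge subsolution and $w_*$ is a Monge supersolution.
\end{prop}
\begin{proof}
(Subsolution) Fix $z=(x,t)$ and $0\le q<q'<\bar q(z)$. Let $\delta>0$ be small and $d(x,y)\le q\delta$. For $(x',t')$ close enough to $z$, we have $d(x',y)<q'(t'-t+\delta)$. We can thus join $y$ to $x'$ during $[t-\delta,t']$ at a constant speed at most $q'$, and the graph of this curve stays within $O(\delta)$ of $z$. By Lemma~\ref{lem L} and \eqref{dpp},
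\[
w(x',t')\le w(y,t-\delta)+(t'-t+\delta)(L(z,q')+o(1)),
\]
where $o(1)\to0$ as $\delta\to0$, uniformly in $y$ and $(x',t')$. Letting $(x',t')\to z$ and then $\delta\to0$, we get $D_qw^*(z)\le L(z,q')$. Finally let $q'\to q$.

(Supersolution) Fix $z=(x,t)$ with $|D^-w_*|(z)<\infty$. For small $\delta>0$, take $z_\delta=(x_\delta,t_\delta)$ with $\bar d(z,z_\delta)\le\delta^2$ and $w(z_\delta)\le w_*(z)+\delta^2$. Take a curve $\gamma$ that is $\delta^2$-optimal in \eqref{dpp} for $w(z_\delta)$, with $s=t/2$. Choose $r<t_\delta$ such that $t_\delta-r$ and the length of $\gamma|_{[r,t_\delta]}$ add up to $\delta$. Write $t_\delta-r=\theta_\delta\delta$ and $z_\delta'=(\gamma(r),r)$, so that $\bar d(z,z'_\delta)\le\delta+\delta^2$.

By \eqref{dpp} at $z_\delta'$, we have $w(z_\delta)+\delta^2\ge w(z_\delta')+J_r^{t_\delta}(\gamma)$. Pass to a sequence $\delta\to0$ along which $\theta_\delta\to\theta\in[0,1]$. Since $L(\cdot,q)\ge pq-H(\cdot,p)$ and $H$ is continuous,
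\[
\liminf_{\delta\to0}\frac{w_*(z)-w_*(z_\delta')}\delta\ge p(1-\theta)-\theta H(z,p)\quad\text{for every }p\ge0.
\]
If $\theta=0$, this contradicts $|D^-w_*|(z)<\infty$. So $\theta>0$, and we put $q=(1-\theta)/\theta$. As $t-r=(\theta+o(1))\delta$ and $d(x,\gamma(r))\le(1-\theta+o(1))\delta$, we obtain $D_{q'}w_*(z)\ge pq-H(z,p)$ for all $q'>q$. It remains to take the supremum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
\emph{Step 1. Existence.} Let $u_0$ be lower semicontinuous and bounded below. In this step the infimum in \eqref{value} may be taken over any admissible class. Splitting and concatenating curves shows that $V$ satisfies \eqref{dpp}, also for $s=0$. By \eqref{normal}, we have $V\ge\inf u_0$ and
\begin{equation}\label{cone}
V(y,t)\le V(x,s)+C_0(t-s)\quad\text{if }0\le s<t<T,\ d(x,y)<c_0(t-s).
\end{equation}
Thus $V$ is locally bounded in $\Y$. Since the constraint on $d(x,y)$ is strict, it also follows that
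\begin{equation}\label{envelopes}
V^*(x,t)\le u_0(x)+C_0t,\qquad V^*(x,t)\le V_*(x,s)+C_0(t-s)\quad\text{for }0<s<t.
\end{equation}
Letting $s\to t$ gives $(V_*)^*=V^*$. By Proposition~\ref{prop dpp}, $V_*$ is a Monge solution.

The first inequality in \eqref{initial-lsc} follows from \eqref{envelopes}. For the second, note that for each $P>0$,
\[
V(y,s)\ge\inf_{y'\in\X}\{u_0(y')+Pd(y,y')\}-s\sup|H(\cdot,P)|.
\]
The infimum is $P$-Lipschitz in $y$ and increases to $u_0(y)$ as $P\to\infty$. Hence $V_*$ satisfies \eqref{initial-lsc}. If $u_0$ is continuous, \eqref{envelopes} then gives \eqref{initial}.

\smallskip
\emph{Step 2. Uniqueness.} Let $u$ and $\tilde u$ be two solutions. Under \eqref{initial}, or under the assumptions of (i), Theorem~\ref{thm comp} applies to $u^*$ and $\tilde u$. As $u$ is lower semicontinuous, $u\le(u^*)_*\le\tilde u$. By symmetry, $u=\tilde u$.

\smallskip
\emph{Step 3. Proof of (ii).} The function $V$ is bounded by Step 1. We claim that
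\begin{equation}\label{back}
\limsup_{h\to0+}\ \sup\{V(x,t-h)-V(x,t):\ x\in\X,\ h\le t<T\}\le0.
\end{equation}
Fix $\vep\in(0,1)$ and choose $P$ such that $|u_0(y)-u_0(y')|\le\vep+Pd(y,y')$ for all $y,y'$. Let $\gamma$ be $\vep$-optimal for $V(x,t)$. Then $J_0^t(\gamma)\le M:=2\sup|V|+1$.

With $G$ as in \eqref{G} and $h$ small, define $k:[0,t]\to(0,1)$ by $G(k(r))=G(h)-(t-r)$. Then $k(t)=h$, $k'=-\sigma(k)$, and $k\le G^{-1}(G(h)-T)$, which tends to $0$ with $h$. The map $\phi(r)=r-k(r)$ has derivative $1+\sigma(k)$ and sends an interval $[r_0,t]$ onto $[0,t-h]$, where $r_0=k(r_0)$. Use $\gamma\circ\phi^{-1}$ as a competitor for $V(x,t-h)$. If $h$ is small, independently of $(x,t)$, the uniform version of (A3) gives
\[
V(x,t-h)\le u_0(\gamma(r_0))+(1+\vep)^2J_{r_0}^t(\gamma).
\]
Moreover, $u_0(\gamma(r_0))\le u_0(\gamma(0))+\vep+J_0^{r_0}(\gamma)+r_0\sup|H(\cdot,P)|$. Hence $V(x,t-h)\le V(x,t)+3\vep+3\vep M$ for small $h$, which proves \eqref{back}.

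By \eqref{cone} and \eqref{back}, $V(\cdot,t)\to u_0$ uniformly. Now let $\bar d((x,t),(y,s))\le\delta$ and $h=\delta+2\delta/c_0$. If $t\ge h$, then $V(y,s)\le V(x,t-h)+2C_0h\le V(x,t)+o(1)$, uniformly as $\delta\to0$. If $t<h$, then $V(y,s)\le V(x,t)+o(1)$ by the uniform convergence and the uniform continuity of $u_0$. This proves (ii).
\end{proof}

\begin{rmk}\label{rmk final}
(a) Under (H1)--(H3) and (H5), the value function over $\mathcal A$ is Lipschitz for Lipschitz $u_0$ by \cite[Proposition 4.7]{LW}. By Steps 1 and 2 it is the unique Monge solution. Therefore \cite[Theorem 1.2]{LW} holds as stated without (H4).

(b) Uniform continuity of $u_0$ is necessary for the uniform convergence $u(\cdot,t)\to u_0$ required in \cite{LW}. Indeed, \eqref{cone} gives $u(y,t)\le u_0(x)+C_0t$ whenever $d(x,y)<c_0t$.

(c) Continuous data may produce discontinuous solutions. Glue countably many half-lines at their endpoint $o$, and let $u_0(r)=-\min\{1,n(r-1)_+\}$ on the $n$th one. For $H=p$ one finds $u(o,t)=0$ for $t<1$ and $u(o,t)=-1$ for $t>1$.
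\end{rmk}

\subsection{Nonuniqueness without the Osgood condition}

\begin{proof}[Proof of Theorem~\ref{thm osgood}]
Choose $l_n>0$ with $\sum_n2^n\big(l_n+\int_0^{l_n}dr/\sigma(r)\big)<\infty$. Let $K$ be a Cantor set of measure zero, with $\min K=0$, whose $2^{n-1}$ gaps of generation $n$ have length $l_n$. Put
\[
b(y)=\sigma(\min\{1,\operatorname{dist}(y,K)\}),\qquad H(x,t,p)=(1+b(x-t))p.
\]
Then $1/b$ is locally integrable, and $|b(y)-b(y')|\le\sigma(|y-y'|)$ by concavity. The Lagrangian vanishes for $q\le\bar q=1+b(x-t)$ and is infinite otherwise. Thus (A1), (A2) and \eqref{A3} with $\vep=0$ hold.

Let $\kappa$ be the Cantor function of $K$, extended by constants, and set $B_\lambda(y)=\int_0^ydr/b(r)+\lambda\kappa(y)$ for $\lambda=0,1$. Each $B_\lambda$ is an increasing bijection of $\R$, uniformly continuous together with its inverse. It has derivative $1/b(y)\in(0,\infty]$ at every $y$. Define
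\[
u^\lambda(x,t)=\tanh B_\lambda^{-1}\big(B_\lambda(x-t)-t\big).
\]
This function is bounded, uniformly continuous and increasing in $x$, and $u^\lambda(x,0)=\tanh x$. With $y=x-t$, the difference $u^\lambda(x,t)-u^\lambda(x-q\delta,t-\delta)$ has the sign of
\[
B_\lambda(y)-B_\lambda(y-(q-1)\delta)-\delta.
\]
For small $\delta$, this is negative if $q<1+b(y)$ and positive if $q>1+b(y)$. Hence $u^\lambda$ is a Monge solution, with $q=\bar q$ in Definition~\ref{def monge}(ii). Finally, take $y>0$ with $t:=B_0(y)<T$. Since $\kappa(y)>0$, we have $u^0(y+t,t)=0<u^1(y+t,t)$.
\end{proof}

\section{Lipschitz regularity of Monge solutions}\label{sec lip}

\subsection{The Lipschitz estimate}
The coefficients have no modulus in space, so we compare a nearly optimal curve only with its own reparametrizations.

\begin{proof}[Proof of Theorem~\ref{thm lip}(i)]
We assume \eqref{normal}, so that $f\ge1$. With $\beta=\alpha/(\alpha-1)$ we have $L=bq^\beta+f$, where $b=\beta^{-1}(\alpha a)^{1-\beta}$. Below, $c$ and $C$ denote positive constants depending only on $\alpha$, $\omega$, $T$, the bounds of $a$ and $f$, and the Lipschitz constant of $u_0$. We have
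\begin{equation}\label{freeze}
L(y,s,q)\le(1+C\omega(|s-s'|))L(y,s',q).
\end{equation}
Thus (A3) holds uniformly, and the solution is $V$.

Fix $(x,t)\in\Y$ and $0<h\le t/2$. Let $\gamma$ be $\vep$-optimal for $V(x,t)$, where $\vep=h\min\{1,\omega(h)\}$. For $r\in[h,t]$, put $A(r)=r^{-1}J_{t-r}^t(\gamma)$. Comparison with the constant curve and Young's inequality give
\[
J_0^t(\gamma)\le Ct+C\int_0^t|\gamma'|\,ds\le Ct+\tfrac12J_0^t(\gamma).
\]
So $A(t)\le C$. Clearly $A(r/2)\le2A(r)$. We shall show that $A(r)\le C$ at all scales $r=2^{-j}t\ge h$.

\smallskip
\emph{Step 1. Reparametrization with constant energy.}
For $E\ge1$ and $y\in\X$, let
\[
q_E(y)=\Big(\frac{f(y,t)+E}{(\beta-1)b(y,t)}\Big)^{1/\beta},\qquad\Theta_r(E)=\int_{t-r}^t\frac{|\gamma'|(s)}{q_E(\gamma(s))}\,ds.
\]
Call $r$ \emph{slow} if $\Theta_r(1)\le r$, and \emph{fast} otherwise. If $r$ is slow, then $\gamma|_{[t-r,t]}$ has length at most $Cr$, and comparison with its constant speed parametrization gives $A(r)\le C$.

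If $r$ is fast, there is a unique $E=E_r>1$ with $\Theta_r(E)=r$. Let $\tilde\gamma$ traverse the same arc during $[t-r,t]$ with speed $q_E(\tilde\gamma)$. Write
\[
f_0(s)=f(\gamma(s),t),\qquad Z(s)=\big((\beta-1)b(\gamma(s),t)|\gamma'|(s)^\beta\big)^{1/2},\qquad\xi(s)=\frac{|\gamma'|(s)}{q_E(\gamma(s))}.
\]
Then $Z^2=(f_0+E)\xi^\beta$, and
\[
L(\gamma,t,|\gamma'|)+E=(f_0+E)\big(\alpha\xi+e(\xi)\big),\qquad e(\xi):=\frac{\xi^\beta-\beta\xi+\beta-1}{\beta-1}\ge c(\xi^{\beta/2}-1)^2.
\]
The last inequality holds because $e(\xi)/(\xi^{\beta/2}-1)^2$ extends to a positive continuous function on $[0,\infty]$.

Let $\hat J$ be the action over $[t-r,t]$ for the frozen Lagrangian $L(\cdot,t,\cdot)$. Along $\tilde\gamma$, this Lagrangian equals $\alpha(f(\cdot,t)+E)-E$, and the time element is $\xi\,ds$. Consequently $cEr\le\hat J(\tilde\gamma)\le CEr$, and
\[
\hat J(\gamma)-\hat J(\tilde\gamma)=\int_{t-r}^t(f_0+E)e(\xi)\,ds\ge c\int_{t-r}^t\big(Z-\sqrt{f_0+E}\big)^2ds.
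\]
On the other hand, $J_{t-r}^t(\gamma)\le J_{t-r}^t(\tilde\gamma)+\vep$ with $\vep\le r\omega(r)$. By \eqref{freeze}, this gives $\hat J(\gamma)-\hat J(\tilde\gamma)\le C\omega(r)Er$. Hence, for every fast $r$,
\begin{equation}\label{excess}
cE_r\le A(r)\le CE_r,\qquad\frac1r\int_{t-r}^t\big(Z-\sqrt{f_0+E_r}\big)^2ds\le C\omega(r)E_r.
\end{equation}

\smallskip
\emph{Step 2. Iteration.}
Suppose that $r$ and $r/2\ge h$ are both fast. By \eqref{excess}, $E_{r/2}\le CE_r$. The functions $Z$ and $f_0$ do not depend on the scale, so the triangle inequality in $L^2(t-r/2,t)$ yields
\[
\frac{c|E_r-E_{r/2}|}{\sqrt{E_r}}\le\inf_s\Big|\sqrt{f_0(s)+E_r}-\sqrt{f_0(s)+E_{r/2}}\Big|\le C\sqrt{\omega(r)E_r}.
\]
Thus $E_{r/2}\le(1+C\sqrt{\omega(r)})E_r$. A maximal run of consecutive fast dyadic scales starts either at $t$ or just after a slow scale, so $E_r\le C$ at its first scale. By \eqref{dini}, $\sum_j\sqrt{\omega(2^{-j}T)}<\infty$. Therefore $E_r\le C$ along the whole run, and $A(r)\le C$ for all $r=2^{-j}t\ge h$.

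\smallskip
\emph{Step 3. Conclusion.}
Choose a dyadic scale $r\in[2h,4h)$. Keep $\gamma$ on $[0,t-r]$, and reparametrize $\gamma|_{[t-r,t]}$ linearly over $[t-r,t-h]$. The speed is at most doubled, so the new piece has action at most $CrA(r)\le Ch$. Thus $V(x,t-h)\le V(x,t)+Ch$. By iteration and continuity, this holds for all $h\le t$. Together with \eqref{cone}, it shows that $V$ is Lipschitz in time and that
\[
V(y,t)\le V(x,t-h)+C_0h\le V(x,t)+Ch\quad\text{if }d(x,y)<c_0h,\ h\le t.
\]
So $V(\cdot,t)$ is locally Lipschitz with a constant independent of $t$. As $\X$ is a length space, it is Lipschitz with the same constant.
\end{proof}

\subsection{Loss of Lipschitz continuity}
We prove parts (ii) and (iii) of Theorem~\ref{thm lip} by inserting steeper and steeper plane waves into one another. Translate time so that $(0,T/2)$ becomes the origin, and write
\[
\N[w]=\partial_tw+F(|\partial_xw|),\qquad\pi_p(x,t)=px-F(p)t\quad(p\ge0).
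\]
Then $\N[\pi_p]=0$. We will use the following consequence of the concavity of $\omega$. If $|g|\le A$ and $g$ is $(A/\rho)$-Lipschitz, then with $r=\bar d(z,z')$,
\begin{equation}\label{interp}
|g(z)-g(z')|\le2A\min\{1,r/\rho\}\le\frac{2A}{\omega(\rho)}\,\omega(r).
\end{equation}

\begin{lem}[Raising the slope]\label{lem raise}
Let $F$ and $\omega$ be as in part (ii) or (iii) of Theorem~\ref{thm lip}. Let $p\ge0$, $\lambda>0$, and let $Q$ be an open neighborhood of the origin. In case (iii), assume that $p$ is an integer. There are $\varphi\in C_c^\infty(Q)$ and $p'>p$ such that $\pi_p+\varphi=\pi_{p'}$ near the origin and $\N[\pi_p+\varphi]$ has modulus of continuity $\lambda\omega$. In case (iii), $p'=p+1$. In case (ii), $p'\ge p+1$ if $p>0$.
\end{lem}
\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. In each case, $\tau\in(0,1]$ is fixed so small, depending on $p$ and $Q$, that the supports below lie in $Q$.

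\smallskip
\emph{Case (iii).} Let $y=x-(2p+1)t=\pi_{p+1}-\pi_p$ and $S(s)=\int_0^s\chi$. For $0<l<\tau/2$, put $\varphi=l\chi(t/\tau)\chi(y/\tau)S(y/l)$. Then $\varphi=y$ near the origin, and
\[
\N[\pi_p+\varphi]=\frac l\tau\chi'(t/\tau)\chi(y/\tau)S(y/l)+R(\partial_x\varphi),\quad R(w)=F(|p+w|)-F(p)-(2p+1)w.
\]
We have $\partial_x\varphi=w_1+w_2$, where
\[
w_1=\chi(t/\tau)\chi(y/l)\in[0,1],\qquad w_2=\frac l\tau\chi(t/\tau)\chi'(y/\tau)S(y/l)
\]
have disjoint supports. As $R$ vanishes on $[0,1]$, we get $R(\partial_x\varphi)=R(w_2)$. Hence $\N[\pi_p+\varphi]$ is bounded by $Cl$ and is $C$-Lipschitz, with $C$ independent of $l$. Since $l/\omega(l)\to0$, \eqref{interp} gives the claim for small $l$.

\smallskip
\emph{Case (ii), $p=0$.} Take $\varphi=\chi(x/\tau)\chi(t/\tau)\pi_{p'}$. The supremum norm and the Lipschitz constant of $\N[\varphi]$ tend to $0$ with $p'$, and we apply \eqref{interp}.

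\smallskip
\emph{Case (ii), $p>0$.} Let $M\ge1$ bound $F'$ and $F''$ on $[p/2,p+3]$. For small $\vep>0$ and $k\ge0$, set
\[
\tau_k=8^{-k}\tau,\quad\Delta_k=\vep\sqrt{\omega(\tau_k^2)},\quad l_k=M\Delta_k\tau_k,\quad p_0=p,\quad p_{k+1}=p_k+\Delta_k.
\]
Because \eqref{dini} fails, $\sum\Delta_k=\infty$. Let $n$ be the first index with $p_n\ge p+1$. For $0\le k<n$, define
\[
s_k=\frac{F(p_{k+1})-F(p_k)}{\Delta_k},\qquad y_k=x-s_kt,\qquad\varphi_k=\Delta_ky_k\,\chi(y_k/l_k)\chi(t/\tau_k).
\]
The function $\varphi_k$ is supported in $P_k=\{|y_k|<l_k,\ |t|<\tau_k\}$ and equals $\pi_{p_{k+1}}-\pi_{p_k}$ in $\frac12P_k$. Since $0\le s_{k+1}-s_k\le2M\Delta_k$, in $P_{k+1}$ we have
\[
|y_k|\le l_{k+1}+2M\Delta_k\tau_{k+1}\le3l_k/8.
\]
So $P_{k+1}\subset\frac12P_k$. It follows that $\varphi=\sum_{k<n}\varphi_k$ satisfies $\pi_p+\varphi=\pi_{p_n}$ near the origin and $\N[\pi_p+\varphi]=\sum_{k<n}f_k$. Here the functions $f_k=\N[\pi_{p_k}+\varphi_k]$ vanish outside the disjoint sets $P_k\setminus\frac12P_k$.

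In what follows, $C$ is independent of $k$ and $\vep$. The function $\partial_x\varphi_k$ is bounded by $C\Delta_k$ and is $(C/\tau_k)$-Lipschitz. For small $\vep$ we thus have $p_k+\partial_x\varphi_k\in[p/2,p+3]$, and
\[
f_k=\frac{\Delta_k}{\tau_k}y_k\chi(y_k/l_k)\chi'(t/\tau_k)+R_k(\partial_x\varphi_k),\qquad R_k(w)=F(p_k+w)-F(p_k)-s_kw.
\]
Note that $R_k(0)=0$ and $|R_k'|\le C\Delta_k$ on the range of $\partial_x\varphi_k$. Therefore
\[
|f_k|\le C\Delta_k^2\le C\vep\,\omega(\tau_k^2),\qquad\operatorname{Lip}(f_k)\le\frac{C\Delta_k}{\tau_k}\le C\vep\,\frac{\omega(\tau_k^2)}{\tau_k^2},
\]
where we used $\omega(\tau_k^2)\ge\omega(1)\tau_k^2$. By \eqref{interp}, each $f_k$ has modulus $C\vep\omega$. At most two of them contribute to the increment of their sum between two points. So the sum has modulus $2C\vep\omega$, and we take $\vep$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lip}(ii) and (iii)]
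Start with $w_0=0$, $p_0=0$ and a small open ball $Q_0$ about the origin. Suppose that $w_j=\pi_{p_j}$ in $Q_j$. Apply Lemma~\ref{lem raise} with $p=p_j$, $Q=Q_j$ and $\lambda=2^{-j-1}$ to obtain $\varphi_j$ and $p_{j+1}$. Set $w_{j+1}=w_j+\varphi_j$, and choose a concentric ball $Q_{j+1}\subset\frac12Q_j$ in which $w_{j+1}=\pi_{p_{j+1}}$. Then $p_j\to\infty$, and
\[
\N[w_j]=\sum_{i<j}\N[\pi_{p_i}+\varphi_i]
\]
converges uniformly to a compactly supported function $f$ with modulus $\omega$.

Each $w_j$ is smooth and compactly supported. It is therefore the Monge solution with source $\N[w_j]$ and zero initial value, and by Theorem~\ref{thm main} it is the corresponding value function. By \eqref{value}, the solution $u$ with source $f$ satisfies $|u-w_j|\le T\sup|f-\N[w_j]|\to0$. In particular, $u=\pi_{p_j}$ in the nonempty open set $Q_j\setminus(\operatorname{supp}\varphi_j\cup\ol{Q_{j+1}})$. Hence $u$ is not Lipschitz in any neighborhood of the origin.
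\end{proof}

\section{Equivalence with slope-based and curve-based solutions}\label{sec equiv}

\subsection{Equivalence with slope-based solutions}
In this subsection only (A1) is assumed. We use Ekeland's variational principle \cite{Ek} in the following form.

\begin{lem}\label{lem ekeland}
Let $Q$ be the product of a closed ball of $\X$ and a compact interval. Let $\Psi:Q\to[-\infty,\infty)$ be upper semicontinuous and bounded above, with $\Psi(z)>-\infty$ for some $z\in Q$. For every $\vep>0$ there is $\hat z=(\hat x,\hat t)\in Q$ such that $\Psi(\hat z)\ge\Psi(z)$ and $\Psi-\vep d(\cdot,\hat x)$ attains its maximum over $Q$ at $\hat z$.
\end{lem}
\begin{proof}
Apply Ekeland's principle to the upper semicontinuous function $y\mapsto\max_s\Psi(y,s)$ on the ball, and let $\hat t$ maximize $\Psi(\hat x,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm equiv}(i)]
\emph{Step 1. Monge implies slope-based.}
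If $\psi$ is locally Lipschitz with continuous time derivative, then
\[
\psi(x,t)-\psi(y,t-\delta)=\psi(x,t)-\psi(y,t)+\delta\,\partial_t\psi(z)+o(\delta)\quad\text{for }d(x,y)\le q\delta.
\]
Hence $D_q\psi=\partial_t\psi+q|\nabla^-\psi|$.

Let $u$ be a Monge subsolution, and let $u-\psi$ have a local maximum at $z$, with $\psi\in\underline{\mathcal C}$. Then $D_q\psi(z)\le D_qu(z)\le L(z,q)$ for all $q\in I(z)$. By \eqref{dual}, $\partial_t\psi+H(z,|\nabla^-\psi|)\le0$ at $z$. This suffices, since $|\nabla^-\psi|\ge(|\nabla\psi_1|-|\nabla\psi_2|^*)_+$.

Let $u$ be a Monge supersolution, and let $u-\psi$ have a local minimum at $z$, with $-\psi\in\underline{\mathcal C}$. Then $|D^-u|(z)\le|D^-\psi|(z)<\infty$. So there is $q$ with $L(z,q)\le D_{q'}u(z)\le D_{q'}\psi(z)$ for all $q'>q$. It follows that $\partial_t\psi+H(z,|\nabla^-\psi|)\ge0$ at $z$. This suffices, since $|\nabla^-\psi|\le|\nabla\psi_1|+|\nabla\psi_2|^*$.

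\smallskip
\emph{Step 2. Slope-based subsolutions are Monge subsolutions.}
Fix $z=(x,t)$, $q\in I(z)$ and $M>M'>L(z,q)$. By Lemma~\ref{lem L}, there is $r>0$ such that $u$ is bounded and $L(\cdot,q)\le M'$ in $\ol B_{2r}(z)\subset\Y$. Let $0<\delta<r/(1+2q)$, $d(x,y)\le q\delta$ and $s=t-\delta$. On $Q=\ol B_r(y)\times[s,t+\delta]$ define, for $N\ge1$,
\[
\psi_1(x',t')=M(t'-s)+N\big(d(x',y)-q(t'-s)\big)_+^2+\frac1{N(t+\delta-t')}.
\]
Put $g=2N(d(x',y)-q(t'-s))_+$. For $s<t'<t+\delta$, the length property gives $|\nabla\psi_1|=|\nabla^-\psi_1|=g$, and $\partial_t\psi_1\ge M-qg$.

Let $\Sigma$ be the part of $Q$ where $t'=s$ or $d(x',y)=r$. We claim that $(u-\psi_1)(z)\le\sup_\Sigma(u-\psi_1)$. Otherwise, Lemma~\ref{lem ekeland} gives an interior point $\hat z$ at which $u-\psi_1-\vep d(\cdot,\hat x)$ has a local maximum. At that point,
\[
0\ge M-qg+H(\hat z,(g-\vep)_+)\ge M-qg+q(g-\vep)-M',
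\]
which is false for small $\vep$. This proves the claim.

Now let $N\to\infty$. Since $r>2q\delta$ and $u$ is bounded and upper semicontinuous in $Q$, the supremum over $\Sigma$ tends to $u(y,s)$. We obtain $u(z)-M\delta\le u(y,t-\delta)$. Hence $D_qu(z)\le M$ for every $M>L(z,q)$.

\smallskip
\emph{Step 3. Slope-based supersolutions are Monge supersolutions.}
Suppose that Definition~\ref{def monge}(ii) fails at $z=(x,t)$. Then $|D^-u|(z)<K$ for some $K<\infty$, and
\[
\Phi(q):=\inf_{q'>q}D_{q'}u(z)<L(z,q)\quad\text{for all }q\ge0.
\]
The function $\Phi:[0,\infty)\to[-\infty,\infty)$ is upper semicontinuous, and $\Phi(q)\le K(1+q)$. The continuous functions $L_P(q)=\max_{0\le p\le P}\{pq-H(z,p)\}$ increase to $L(z,q)$ as $P\to\infty$. For $P\ge K+2$, we have $L_P-\Phi\ge1+q$ outside a compact interval independent of $P$. By compactness, we can thus fix $P\ge K+2$ and $\eta\in(0,1)$ such that $L_P\ge\Phi+3\eta(1+q)$ on $[0,\infty)$.

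Let $\ell(q)+2\eta$ be the mean value of $L_P$ over $[q,q+\eta/P]$. Then $\ell$ is convex and $C^1$, with $0\le\ell'\le P$ and $L_P-2\eta\le\ell\le L_P-\eta$. In particular, $\ell\ge\Phi+\eta(1+q)$. For $p=\ell'(q)$, the function $q'\mapsto pq'-\ell(q')$ is maximal at $q$, and so by \eqref{dual},
\begin{equation}\label{strict}
H(z,p)+\eta\le pq-\ell(q)\le H(z,p)+2\eta.
\end{equation}
The function $W(\rho,\tau)=\tau\ell(\rho/\tau)$ therefore has bounded partial derivatives $W_\rho=\ell'(q)$ and $W_\tau=\ell(q)-q\ell'(q)$, where $q=\rho/\tau$. It extends to a Lipschitz function on $[0,\infty)^2$ with $W(\rho,0)=P\rho$.

We claim that for all $(y,s)$ near $z$ with $s\le t$,
\begin{equation}\label{margin}
u(y,s)\ge u(z)-W(d(x,y),t-s)+\frac\eta2\big(d(x,y)+t-s\big).
\end{equation}
If not, take a violating sequence $(y_j,s_j)\to z$ with $d(x,y_j)/(t-s_j)\to q\in[0,\infty]$. For $q<\infty$ we get $\Phi(q)\ge\ell(q)-\eta(1+q)/2$. For $q=\infty$ we get $|D^-u|(z)\ge P-\eta/2>K$. Both are impossible.

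Choose $r>0$ so small that $\ol B_r(z)\subset\Y$, that \eqref{margin} holds in this ball for $s\le t$, and that
\[
u(z')\ge u(z)-K\bar d(z,z'),\qquad H(z',p+r)\le H(z,p)+\eta/2
\]
for all $z'\in\ol B_r(z)$ and $p\in[0,P]$. For $h\in(0,r)$, define on $Q=\ol B_r(x)\times[t-r,t+h]$
\[
\psi(y,s)=u(z)-W(d(x,y),t+h-s)-\frac{h^2}{t+h-s}.
\]
Then $(u-\psi)(z)=O(h)$. Consider the points of $Q$ with $s=t-r$ or $d(x,y)=r$. If $s\le t$, then $u-\psi\ge\eta r/2-O(h)$ there by \eqref{margin}. If $s>t$, then $u-\psi\ge(P-K)r-O(h)$.

For small $h$, Lemma~\ref{lem ekeland} thus gives an interior point $\hat z=(\hat x,\hat t)$ at which $u-\psi_2$ has a local minimum, where $\psi_2=\psi-rd(\cdot,\hat x)$. Put $p=\ell'(d(x,\hat x)/(t+h-\hat t))$. Then $|\nabla\psi_2|^*(\hat z)\le p+r$, and $\partial_t\psi_2(\hat z)\le-H(z,p)-\eta$ by \eqref{strict}. The supersolution inequality with $\psi_1=0$ yields
\[
0\le-H(z,p)-\eta+H(\hat z,p+r)\le-\eta/2,
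\]
a contradiction.
\end{proof}

\subsection{Equivalence with curve-based solutions}

\begin{proof}[Proof of Theorem~\ref{thm equiv}(ii)]
Let $u\in C(\Y)$ be bounded below. By part (i), only the Monge and curve-based notions remain to be compared. If $u$ satisfies \eqref{dpp} for an admissible class, it is a Monge solution by Proposition~\ref{prop dpp}.

Conversely, let $u$ be a Monge solution, let $\Gamma$ be admissible, and fix $s\in(0,T)$. For $t>s$, let $w(x,t)$ be the value function over $\Gamma$ with initial time $s$ and initial value $u(\cdot,s)$. Steps 1 and 2 of the proof of Theorem~\ref{thm main}, applied in $\X\times(s,T)$, give $w_*=u$ and $w^*=(w_*)^*=u$. Hence $w=u$, which is \eqref{dpp}.
\end{proof}

\end{document}
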